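\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\veps}{\varepsilon}
\newcommand{\inj}{\widehat\otimes_\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Injective tensor products and optimal coincidence results]{On the interpolation of injective tensor products and optimal coincidence results for multiple summing forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all choices of exponents for which complex interpolation commutes with the injective tensor product of $m$ spaces $\ell_p$. With three or more factors this happens only in degenerate cases, which settles questions of Bayart, Pellegrino and Rueda and of Galicer, Mansilla and Muro. In the whole range considered in the first question we also find the exact power of the dimension by which the formula fails. We then compute the optimal $r$ such that every multilinear form on $\ell_{p_1}\times\cdots\times\ell_{p_m}$ is multiple $(r,1)$-summing, and the critical exponent for $\ell_1\times\cdots\times\ell_1\times Z$, where $Z$ is any infinite-dimensional Banach space.
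\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X_1,\dots,X_m,Y$ be Banach spaces over $\KK=\mathbb R$ or $\CC$ and let $r>0$. An $m$-linear map $T:X_1\times\cdots\times X_m\to Y$ is \emph{multiple $(r,1)$-summing} if, for some $C$ and all finite sequences $x(j)\subset X_j$,
\[
\Big(\sum_{i_1,\dots,i_m}\|T(x_{i_1}(1),\dots,x_{i_m}(m))\|^r\Big)^{1/r}\le C\,\omega_1(x(1))\cdots\omega_1(x(m)),
\]
where $\omega_1(x)=\sup_{\|x^*\|\le1}\sum_i|x^*(x_i)|$. These maps form the class $\Pi^{mult}_{r,1}$. A \emph{coincidence result} states that this class contains all bounded $m$-linear maps between given spaces. The linear models are the theorems of Grothendieck and Kwapie\'n \cite{Kwa} on operators from $\ell_1$ to $\ell_p$.

One way to obtain such results is to interpolate. Since weak norms and norms of multilinear forms are injective tensor norms, this leads to the formula
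\begin{equation}\label{eq:formula}
\big[\ell_{p_0(1)}\inj\cdots\inj\ell_{p_0(m)},\ \ell_{p_1(1)}\inj\cdots\inj\ell_{p_1(m)}\big]_\theta
=\ell_{p_\theta(1)}\inj\cdots\inj\ell_{p_\theta(m)},
\end{equation}
where $0<\theta<1$ and $\frac1{p_t(j)}=\frac{1-t}{p_0(j)}+\frac t{p_1(j)}$. For $m=2$, sufficient conditions were found by Kouba \cite{Ko} and Michels \cite{Mi07}, and some cases of failure appear in \cite{LM,Mi10}. For $m\ge3$ and exponents $p_0<p_1$ independent of $j$, Bayart, Pellegrino and Rueda \cite[Theorem 2.5]{BPR} disproved \eqref{eq:formula} when $p_0<m^*<p_1$. Galicer, Mansilla and Muro \cite[Section 2.1]{GMM} independently obtained a similar result. The range $p_0,p_1\le m^*$ is Question 2.7 of \cite{BPR}, and the range $m^*\le p_0,p_1\le2$ is left open in \cite{GMM}.

Our main result, Theorem \ref{thm:main}, is a necessary and sufficient condition for \eqref{eq:formula}, for every $m$ and all $2m$ exponents. Apart from trivial cases, the formula holds only in the situations found by Kouba and Michels. In particular, for $m\ge3$ and exponents independent of $j$, it fails whenever $p_0\ne p_1$.

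The coincidence problems raised in \cite{BPR} can nevertheless be solved. It is shown there, extending \cite{PGV}, that all forms on $\ell_1\times\cdots\times\ell_1\times Z$ are multiple $(1,1)$-summing if $Z$ has cotype $2$. It is also shown that, for infinite-dimensional $Z$, coincidence with exponent $r$ forces
\[
r\ge r(q_Z),\qquad\text{where}\quad r(q)=\frac{4q}{3q+2},\quad r(\infty)=\frac43,
\]
and $q_Z$ is the infimum of the cotypes of $Z$. For $Z=\ell_q$, $2<q<\infty$, the sufficient conditions in \cite{BPR} are $r\ge\frac{2q}{q+2}$ or $r\ge\frac43$. We prove that $r(q_Z)$ is the critical exponent for every such $Z$. At the critical exponent cotype no longer decides: coincidence holds for $\ell_q$ and fails for the Lorentz space $L_{q,1}$. (The exponents of \cite{BPR} for absolute summability of maps into $\ell_p$ are a separate matter; they were shown to be optimal in \cite{NSS,CRS}.)

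Section \ref{sec:interp} contains the classification of the exponents in \eqref{eq:formula}. In Section \ref{sec:growth} we measure the failure of the formula in dimension $N$, and find the exact power of $N$ for equal exponents with $p_\theta\le m^*$. Section \ref{sec:summing} deals with $\ell_1\times\cdots\times\ell_1\times Z$, characterizes the spaces $Z$ which allow $r=1$, and gives the best exponent on every product $\ell_{p_1}\times\cdots\times\ell_{p_m}$.

We write $p^*$ for the conjugate exponent of $p$, $t_+=\max(t,0)$ and $\langle x,y\rangle=\sum_lx(l)y(l)$. Products and powers of vectors are taken coordinatewise. The constants implicit in $\lesssim$ and $\asymp$ depend only on $m$, $\theta$, the exponents and the space $Z$.

\section{Interpolation of injective tensor products of $\ell_p$-spaces}\label{sec:interp}

\subsection{The classification}
In this section and the next one, scalars are complex and a factor $\ell_\infty$ in \eqref{eq:formula} is read as $c_0$. Our counterexamples are finite-dimensional, so they do not depend on this convention. An index $j$ is called \emph{active} if $p_\theta(j)<\infty$ and \emph{moving} if $p_0(j)\neq p_1(j)$. A moving index is active.

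\begin{theorem}\label{thm:main}
Let $m\ge1$, $0<\theta<1$ and $p_0(j),p_1(j)\in[1,\infty]$ for $1\le j\le m$. Formula \eqref{eq:formula} holds, with equivalent norms, if and only if one of the following conditions is satisfied:
\begin{enumerate}
\item[(a)] no index is moving;
\item[(b)] at most one index is active;
\item[(c)] exactly two indices are active, and their four exponents are at most $2$;
\item[(d)] exactly two indices $i,j$ are active and, for some $2<q<\infty$,
\[
p_0(j)=p_1(j)=q\quad\text{and}\quad p_0(i),p_1(i)<q^*.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $m\ge2$, $p_0\ne p_1$ and $0<\theta<1$. Then
$[\widehat\otimes^m_\veps\ell_{p_0},\widehat\otimes^m_\veps\ell_{p_1}]_\theta=\widehat\otimes^m_\veps\ell_{p_\theta}$
if and only if $m=2$ and $p_0,p_1\le2$.
\end{corollary}

The sufficiency in Theorem \ref{thm:main} is known, and our contribution is the necessity. We first pass to finite dimensions.

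Put $E_t=\ell_{p_t(1)}\inj\cdots\inj\ell_{p_t(m)}$. For a finitely supported tensor $T$, let $\|T\|_t$ be its norm in $E_t$, that is, its norm as a form on $\ell_{p_t(1)^*}\times\cdots\times\ell_{p_t(m)^*}$. Let $\|T\|_{[\theta]}$ be its norm in $[E_0,E_1]_\theta$. Multilinear interpolation \cite[Theorem 4.4.1]{BL} gives $\|T\|_\theta\le\|T\|_{[\theta]}$. Set
\[
D_N=\sup\big\{\|T\|_{[\theta]}:\ T\in(\CC^N)^{\otimes m},\ \|T\|_\theta\le1\big\}.
\]
The truncations to $\{1,\dots,N\}^m$ are contractive projections on each $E_t$ and converge strongly to the identity. Hence $\|T\|_{[\theta]}$ may be computed in the finite-dimensional couple, and finitely supported tensors are dense on both sides of \eqref{eq:formula}. So \eqref{eq:formula} holds if and only if $(D_N)$ is bounded.

We may replace a factor $\ell^M_{p_t(j)}$ by $L_{p_t(j)}$ of the uniform probability on $M$ points, since this multiplies $\|\cdot\|_\theta$ and $\|\cdot\|_{[\theta]}$ by the same number. Our lower bounds all come from the three lines theorem: for a linear functional $\Phi$,
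\begin{equation}\label{eq:three}
\Phi(T)=1,\quad|\Phi|\le a_0\|\cdot\|_0,\quad|\Phi|\le a_1\|\cdot\|_1
\quad\Longrightarrow\quad\|T\|_{[\theta]}\ge a_0^{\theta-1}a_1^{-\theta}.
\end{equation}

\begin{lemma}\label{lem:reduce}
If $(D_N)$ is bounded, it remains bounded after either of these operations:
\begin{enumerate}
\item[(i)] deleting an index;
\item[(ii)] replacing by $(2,2)$ the exponents of an active index $j$ with $p_0(j),p_1(j)\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to find linear maps $J$, from the new tensors to the old ones, and $Q$, in the other direction, such that $QJ=\mathrm{Id}$, $\|JT\|_\theta\lesssim\|T\|_\theta$, and $Q$ is a contraction for $\|\cdot\|_0$ and $\|\cdot\|_1$. Indeed, then $\|T\|_{[\theta]}\le\|JT\|_{[\theta]}\lesssim\|T\|_\theta\sup_ND_N$.

For (i), let $J$ insert $e_1$ in the deleted place and let $Q$ evaluate that variable at $e_1$. For (ii), act on the $j$-th factor. Let $J$ send the basis of $\ell_2^n$ to the coordinate functions $\veps_i$ on $\{-1,1\}^n$, and let $Qf=(\EE f\veps_i)_i$. The bound on $J$ is Khintchine's inequality, as $p_\theta(j)<\infty$. The bounds on $Q$ follow from Bessel's inequality.
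\end{proof}

\subsection{A family of test tensors}
Fix $0\le k<m$, put $d=m-k$, and define the affine functions
\[
\alpha_t=1-\sum_{j\le d}\frac1{p_t(j)^*},\qquad\beta_t=\sum_{j>d}\frac1{p_t(j)}.
\]
If $d=1$, then $\alpha_t=1/p_t(1)$. Given $u_1,\dots,u_N\in\{-1,1\}^n$, consider
\begin{equation}\label{eq:test}
T=\sum_{l=1}^Ne_l^{\otimes d}\otimes u_l^{\otimes k},\qquad
\Phi(U)=\frac1{Nn^k}\sum_{l=1}^NU(e_l,\dots,e_l,u_l,\dots,u_l).
\end{equation}
Then $\Phi(T)=1$. For $k=0$, $T$ is the diagonal tensor used in \cite{BPR}, whose norm changes regime at the single exponent $m^*$. For $k\ge1$, the parameter $n$ lets us move this change of regime.

\begin{lemma}\label{lem:dual}
For every $t\in[0,1]$ and every $U$,
\[
|\Phi(U)|\lesssim n^{-\beta_t}\min\big(1,\,n^{k/2}N^{-\alpha_t}\big)\,\|U\|_t.
\]
\end{lemma}

\begin{proof}
Each term of the sum defining $\Phi$ has modulus at most $n^{k-\beta_t}\|U\|_t$. This gives the first bound.

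For the second, take independent uniformly distributed vectors $\xi_1,\dots,\xi_{d-1}\in\{-1,1\}^N$ and $y_1,\dots,y_k\in\{-1,1\}^n$, and put
\[
\xi_d(l)=\prod_{j<d}\xi_j(l)\prod_{i\le k}\sgn\langle u_l,y_i\rangle,\qquad\text{with }\sgn0=0.
\]
By symmetry, $\EE[\sgn\langle u_l,y_i\rangle\,y_i]=c_nu_l$, where $c_n=\frac1n\EE|\langle u_l,y_i\rangle|\asymp n^{-1/2}$ depends only on $n$. Averaging first over $\xi_1,\dots,\xi_{d-1}$ and then over the $y_i$, we obtain
\[
\EE\,U(\xi_1,\dots,\xi_d,y_1,\dots,y_k)=c_n^k\,Nn^k\,\Phi(U).
\]
The left-hand side has modulus at most $N^{1-\alpha_t}n^{k-\beta_t}\|U\|_t$.
\end{proof}

\begin{proposition}\label{prop:lower}
Suppose that $\alpha_\theta\ge0$ and that $p_\theta(j)\le2$ for $j>d$. Then
\[
D_N\gtrsim N^{\theta(\gamma-\alpha_1)},\qquad\text{where }\gamma=\min(\alpha_\theta,k/2).
\]
\end{proposition}

\begin{proof}
We use the following theorem of Bennett, Goodman and Newman \cite{BGN}: for $1\le s\le\infty$ and $n\le N$, there are $u_1,\dots,u_N\in\{-1,1\}^n$ such that
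\begin{equation}\label{eq:BGN}
\|(\langle u_l,y\rangle)_l\|_s\le C_s\max(N^{1/s},n^{1/2})\|y\|_2\qquad(y\in\CC^n).
\end{equation}
They prove it for $2\le s<\infty$. The case $s<2$ follows from $s=2$ by H\"older's inequality, and $s=\infty$ is trivial.

If $k\ge1$, take $n=\lfloor N^{2\gamma/k}\rfloor\le N$ and $s=k/\alpha_\theta$. Then $n^{k/2}\asymp N^\gamma$, and the maximum in \eqref{eq:BGN} equals $N^{\alpha_\theta/k}$. For $x_j$ in the unit ball of $\ell_{p_\theta(j)^*}$, H\"older's inequality gives
\[
|T(x_1,\dots,x_m)|\le\prod_{j>d}\|(\langle u_l,x_j\rangle)_l\|_s
\lesssim N^{\alpha_\theta}\prod_{j>d}n^{\frac1{p_\theta(j)}-\frac12}.
\]
Thus $\|T\|_\theta\lesssim N^{\alpha_\theta-\gamma}n^{\beta_\theta}$. For $k=0$ the same estimate, with $n=1$, is H\"older's inequality.

Now use \eqref{eq:three}, with the second bound of Lemma \ref{lem:dual} at $t=0$ and the first one at $t=1$. We get $\|T\|_{[\theta]}\gtrsim N^{(1-\theta)(\alpha_0-\gamma)}n^{\beta_\theta}$. Finally,
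$(1-\theta)(\alpha_0-\gamma)-(\alpha_\theta-\gamma)=\theta(\gamma-\alpha_1)$.
\end{proof}

\subsection{Two factors}
Two further obstructions are needed.

\begin{lemma}\label{lem:side}
Let $m=2$, let the first index be active, and suppose that $(D_N)$ is bounded. Then $p_0(2)$ and $p_1(2)$ are both at most $2$ or both at least $2$.
\end{lemma}

\begin{proof}
In \eqref{eq:test}, take $k=1$ and $N=2^n$, and let the $u_l$ be all the sign vectors. Khintchine's inequality gives $\|T\|_\theta\lesssim N^{\alpha_\theta}n^{(\beta_\theta-1/2)_+}$. Writing
$\Phi(U)=\frac1{Nn}\sum_{i\le n}U\big((u_l(i))_l,e_i\big)$,
we see that $|\Phi(U)|\le N^{-\alpha_t}\|U\|_t$. Together with Lemma \ref{lem:dual}, this yields
\[
|\Phi(U)|\lesssim N^{-\alpha_t}n^{-(\beta_t-1/2)_+}\|U\|_t.
\]
By \eqref{eq:three}, the boundedness of $(D_N)$ forces
\[
(1-\theta)(\beta_0-\tfrac12)_++\theta(\beta_1-\tfrac12)_+\le(\beta_\theta-\tfrac12)_+.
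\]
This is false if $\frac12$ lies strictly between $\beta_0=1/p_0(2)$ and $\beta_1=1/p_1(2)$.
\end{proof}

We shall use Rosenthal's inequality \cite{Ro}: for $2\le q<\infty$ and independent centered random variables $f_i$,
\begin{equation}\label{eq:Ros}
\Big\|\sum_if_i\Big\|_q\le C_q\Big(\sum_i\|f_i\|_2^2\Big)^{1/2}+C_q\Big(\sum_i\|f_i\|_q^q\Big)^{1/q}.
\end{equation}
The first example in the next proof is built on the three-valued variables of \cite{Ro}. The second is a dyadic model of the stable variables which show that Maurey's factorization theorem \cite{Ma} fails at the endpoint.

\begin{lemma}\label{lem:fixed}
Let $m=2$ and $p_0(2)=p_1(2)=q\in(2,\infty)$. Write $p_t=p_t(1)$, and suppose that $p_0<p_1\le2$ and $p_1\ge q^*$. Then $(D_N)$ is unbounded.
\end{lemma}

\begin{proof}
\emph{Case 1: $p_\theta\ge q^*$.} Define $\eta\in(0,1]$ by $\eta^{1/2}n^{1/p_\theta-1/2}=\eta^{1/q}$. Let $\xi_1,\dots,\xi_n$ be independent variables on a finite probability space, equal to $1$ and to $-1$ with probability $\eta/2$ each, and to $0$ otherwise. Its $L_q$-space is isometric to some $\ell_q^N$, so we may regard tensors as operators $U:\ell^n_{p_t^*}\to L_q$. Put
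\[
Te_i=\xi_i,\qquad\Phi(U)=\frac1{n\eta}\sum_i\EE[\xi_i\,Ue_i].
\]
Then $\Phi(T)=1$. Since $2\le p_\theta^*\le q$, inequality \eqref{eq:Ros} gives $\|T\|_\theta\lesssim\eta^{1/q}$. H\"older's inequality gives $|\Phi(U)|\le\eta^{-1/q}\|U\|_1$. Averaging over $\tau\in\{-1,1\}^n$, we also have
\[
|\Phi(U)|=\frac1{n\eta}\Big|\EE_\tau\EE\Big[\Big(\sum_i\tau_i\xi_i\Big)U\tau\Big]\Big|
\le\frac{n^{1/p_0^*}}{(n\eta)^{1/2}}\|U\|_0=\eta^{-1/q}n^{\frac1{p_\theta}-\frac1{p_0}}\|U\|_0.
\]
By \eqref{eq:three}, $\|T\|_{[\theta]}/\|T\|_\theta\gtrsim n^{(1-\theta)(1/p_0-1/p_\theta)}$, which tends to infinity.

\emph{Case 2: $p_\theta<q^*$.} Put $\sigma=q^*<2$ and $G=\{0,1\}^K$. Let $(g,(\veps_j)_{j\in G})$ be uniformly distributed on $\Omega=G\times\{-1,1\}^G$. For $j\in G$ and $1\le k\le K$, let $A_{j,k}$ be the event that $g$ and $j$ first differ at coordinate $k$. It has probability $2^{-k}$. We now regard tensors as operators $U:\ell_\sigma(G)\to L_{p_t}(\Omega)$, and put
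\[
f_j=\sum_{k=1}^K2^{k/\sigma}\mathbf 1_{A_{j,k}},\qquad Te_j=\veps_jf_j,\qquad
\Phi(U)=\frac1{K2^K}\sum_{j,k}2^{k/q}\,\EE[\veps_j\mathbf 1_{A_{j,k}}Ue_j].
\]
Again $\Phi(T)=1$.

Let $\|x\|_\sigma\le1$ and $F=(\sum_j|x_j|^2f_j^2)^{1/2}$. For $\lambda>0$, summing two geometric series gives
\[
\PP(F>\lambda)\le\EE\min(1,F^2/\lambda^2)
\le\sum_{j,k}2^{-k}\min\big(1,2^{2k/\sigma}|x_j|^2/\lambda^2\big)
\lesssim\sum_j\frac{|x_j|^\sigma}{\lambda^{\sigma}}\le\lambda^{-\sigma}.
\]
As $p_\theta<\sigma<2$, we get $\|Tx\|_{p_\theta}\le\|F\|_{p_\theta}\lesssim1$. So $\|T\|_\theta\lesssim1$.

For each $j$ we have $\|\sum_k2^{k/q}\mathbf 1_{A_{j,k}}\|_q=K^{1/q}$. Since $p_1\ge\sigma$, H\"older's inequality gives $|\Phi(U)|\le K^{-1/\sigma}\|U\|_1$.

Finally fix $k$, and partition $G$ according to the last $K-k$ coordinates. Each class $H$ has $2^k$ elements, and the events $A_{j,k}$, $j\in H$, are disjoint. Averaging over $\tau\in\{-1,1\}^H$, we find
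\[
\Big|\sum_{j\in H}\EE[\veps_j\mathbf 1_{A_{j,k}}Ue_j]\Big|
=\Big|\EE_\tau\EE\Big[\Big(\sum_{j\in H}\tau_j\veps_j\mathbf 1_{A_{j,k}}\Big)U\tau\Big]\Big|\le2^{k/\sigma}\|U\|_0.
\]
Summing over the $2^{K-k}$ classes and over $k$ gives $|\Phi(U)|\le\|U\|_0$. By \eqref{eq:three}, $\|T\|_{[\theta]}\ge K^{\theta/\sigma}$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Sufficiency.} We have $\ell_\infty^N\otimes_\veps X=\ell_\infty^N(X)$ and $[\ell^N_\infty(X_0),\ell^N_\infty(X_1)]_\theta=\ell^N_\infty([X_0,X_1]_\theta)$ isometrically. So inactive indices do not affect $D_N$, and (a) and (b) are clear. Case (c) is Kouba's theorem \cite[Theorem 4.2]{Ko}. Case (d) follows from \cite[Theorem 1]{Mi07} (see also \cite[Section 3]{BMP}): if $X$ has cotype $q\in(2,\infty)$ and $1\le p_0,p_1<q^*$, then $[\ell^N_{p_0}\otimes_\veps X,\ell^N_{p_1}\otimes_\veps X]_\theta=\ell^N_{p_\theta}\otimes_\veps X$, with constants independent of $N$.

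\emph{Necessity.} Suppose that $(D_N)$ is bounded and that (a) and (b) fail. By Lemmas \ref{lem:reduce}(i) and \ref{lem:side}, the two exponents of each active index are both at most $2$ or both at least $2$. Hence, by Lemma \ref{lem:reduce}(ii), we can make the exponents of any chosen active indices at most $2$, without changing the others and keeping $(D_N)$ bounded.

Take any moving index and number it $1$. Exchanging the endpoints and replacing $\theta$ by $1-\theta$ if necessary, assume $p_0(1)<p_1(1)$.

Suppose there are two other active indices. Delete all the rest, and make the exponents of these two at most $2$. Proposition \ref{prop:lower} with $m=3$ and $k=2$ gives
\begin{equation}\label{eq:poly}
D_N\gtrsim N^{\theta(1/p_\theta(1)-1/p_1(1))},
\end{equation}
a contradiction. So exactly two indices are active, and we may assume $m=2$.

Suppose next that $p_0(1)\ge2$. Make the exponents of the second index at most $2$. Proposition \ref{prop:lower} with $k=1$ gives \eqref{eq:poly} again, because $\alpha_\theta\le\frac12$. Therefore both exponents of every moving index are at most $2$.

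If (c) fails, it follows that the second index is not moving and has an exponent $q\in(2,\infty)$. Lemma \ref{lem:fixed} then gives $p_1(1)<q^*$, which is (d).
\end{proof}

\section{Growth of the interpolation constants}\label{sec:growth}

We now assume that $p_t(j)=p_t$ does not depend on $j$. The next theorem covers the whole range of \cite[Question 2.7]{BPR}, and shows that the tensors \eqref{eq:test} give the correct power of $N$ there.

\begin{theorem}\label{thm:growth}
Let $m\ge3$, $1\le p_0<p_1\le\infty$ and $0<\theta<1$, with $p_\theta\le m^*$. Put $\delta=\frac1{p_\theta}-\frac1{p_1}$ and
\[
\kappa_k=(m-k)\delta-\Big(1-\frac k2-\frac{m-k}{p_\theta^*}\Big)_+,\qquad k=0,1,2.
\]
Let $\kappa=\max_k\kappa_k$, and let $\nu$ be the number of indices $k$ with $\kappa_k=\kappa$. Then, for $N\ge2$,
\[
N^{\theta\kappa}\lesssim D_N\lesssim N^{\theta\kappa}(\log N)^{\theta(\nu-1)}.
\]
In particular, $D_N\asymp N^{\theta\kappa}$ when the maximum is attained only once.
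\end{theorem}

For example, if $p_1\le(2m-2)^*$, then $\kappa_0,\kappa_1\le0<\kappa_2$, and so
\[
D_N\asymp N^{(m-2)\theta(1-\theta)(1/p_0-1/p_1)}.
\]

For the proof put $q=p_\theta^*$ and $s=p_1^*$. Then $m\le q<\infty$, $1\le s<q$ and $\delta=\frac1s-\frac1q$. Fix $T\in(\CC^N)^{\otimes m}$ with $\|T\|_\theta=1$. All probability spaces below are finite. For a random vector $x$ in $\CC^N$ we write
\[
[x]_t=\Big(\sum_{l=1}^N\|x(l)\|_{L_t}^q\Big)^{1/q}.
\]

\begin{lemma}\label{lem:sample}
For random vectors $y_1,\dots,y_m$, not necessarily independent, and every integer $M\ge1$,
\[
\EE|T(y_1,\dots,y_m)|\lesssim\frac1M\prod_{j=1}^m\big(M^{1/2}[y_j]_2+M^{1/q}[y_j]_q\big).
\]
\end{lemma}

\begin{proof}
Multiplying $y_1$ by a unimodular random variable, we may assume $T(y_1,\dots,y_m)\ge0$. Take independent copies $(y_{i1},\dots,y_{im})$, $1\le i\le M$, of the $m$-tuple. Take further independent signs $\veps_{ij}$ for $j<m$, and set $\veps_{im}=\prod_{j<m}\veps_{ij}$. Put $Y_j=\sum_i\veps_{ij}y_{ij}$. The product $\veps_{i_11}\cdots\veps_{i_mm}$ has mean $1$ if $i_1=\cdots=i_m$, and mean $0$ otherwise. Since $q\ge m$,
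\[
M\,\EE\,T(y_1,\dots,y_m)=\EE\,T(Y_1,\dots,Y_m)\le\EE\prod_j\|Y_j\|_q\le\prod_j[Y_j]_q.
\]
Now apply \eqref{eq:Ros} to each coordinate of each $Y_j$.
\end{proof}

The \emph{$s$-slices} of a random variable $f$ are defined as follows: $f^{(0)}$ is its restriction to $\{|f|\le\|f\|_s\}$ and, for $h\ge1$, $f^{(h)}$ is its restriction to $\{2^{(h-1)/s}\|f\|_s<|f|\le2^{h/s}\|f\|_s\}$. They have disjoint supports and sum to $f$. By Markov's inequality,
\begin{equation}\label{eq:slice}
\PP(f^{(h)}\ne0)\le2^{1-h},\qquad\|f^{(h)}\|_t\le2\cdot2^{h(1/s-1/t)}\|f\|_s\quad(t\ge1).
\end{equation}
Random vectors are sliced coordinate by coordinate.

\begin{lemma}\label{lem:Gamma}
There is $\Gamma\lesssim N^\kappa(\log N)^{\nu-1}$ such that $\Gamma\prod_j[x_j]_s\ge1$ for all random vectors $x_1,\dots,x_m$ with $|T(x_1,\dots,x_m)|=1$ almost surely.
\end{lemma}

\begin{proof}
After rescaling, $[x_j]_s=1$ for all $j$ and $|T(x_1,\dots,x_m)|$ is a constant $c$, which we must bound from above. Let $L$ be the least integer with $2^L\ge2mN$. By Markov's inequality, with probability at least $\frac12$ we have $|x_j(l)|\le2^{L/s}\|x_j(l)\|_s$ for all $j$ and $l$. Hence
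\[
c\le2\sum_{0\le h_1,\dots,h_m\le L}S(h),\qquad S(h)=\EE\big|T(x_1^{(h_1)},\dots,x_m^{(h_m)})\big|.
\]
Lemma \ref{lem:sample} and \eqref{eq:slice} give, for every integer $M\ge1$,
\[
S(h)\lesssim M^{\frac mq-1}\prod_{j=1}^m2^{\delta h_j}\max(1,M2^{-h_j})^{\frac12-\frac1q}.
\]
This bound is symmetric in the $h_j$, so it is enough to sum it over $h_1\le\cdots\le h_m$. The better of the choices $M=2^{h_1}$ and $M=2^{h_2}$ yields
\[
S(h)\lesssim2^{\delta(h_1+\cdots+h_m)-(1-\frac mq)h_1-(\frac12-\frac{m-1}q)_+(h_2-h_1)}.
\]
The sum of $2^{\delta(h_3+\cdots+h_m)}$ over $h_3,\dots,h_m\le L$ is $\lesssim2^{(m-2)\delta L}$. Therefore
\[
c\lesssim\sum_{0\le h_1\le h_2\le L}2^{\kappa_0h_1+\kappa_1(h_2-h_1)+\kappa_2(L-h_2)}\lesssim2^{\kappa L}L^{\nu-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Proposition \ref{prop:lower} applies for $k=0,1,2$, and $\gamma-\alpha_1=\kappa_k$. This gives the lower bound.

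For the upper bound we use the separation argument of Maurey--Rosenthal factorization theory (see \cite{Ma}). Let $\mathcal C\subset(\mathbb R_+^N)^m$ be the convex hull of the tuples $(|x_1|^s,\dots,|x_m|^s)$ with $|T(x_1,\dots,x_m)|=1$. By Lemma \ref{lem:Gamma}, every $v\in\mathcal C$ satisfies $\prod_j\|v_j\|_{q/s}\ge\Gamma^{-s}$, and hence $\sum_j\|v_j\|_{q/s}\ge m\Gamma^{-s/m}$. The Hahn--Banach theorem provides $w_1,\dots,w_m\in\mathbb R^N$ with $\|w_j\|_{(q/s)^*}\le1$ such that
\[
\sum_j\langle w_j,|x_j|^s\rangle\ge m\Gamma^{-s/m}\quad\text{whenever }|T(x_1,\dots,x_m)|=1.
\]
Increasing their coordinates, we may assume that the $w_j$ are strictly positive, with norm at most $2$. We can multiply the $x_j$ by positive numbers with product $1$ so that the $m$ terms on the left become equal. With $\lambda_j=w_j^{1/s}$, it follows that, for all $x_1,\dots,x_m\in\CC^N$,
\begin{equation}\label{eq:factor}
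|T(x_1,\dots,x_m)|\le\Gamma\prod_j\|\lambda_jx_j\|_s,\qquad\|\lambda_j\|_{1/\delta}\le2.
\end{equation}

For $0\le\Re z\le1$, put $\zeta=\frac{\theta-z}{1-\theta}$ and
\[
F(z)(x_1,\dots,x_m)=\Gamma^{\theta-z}\,T(\lambda_1^\zeta x_1,\dots,\lambda_m^\zeta x_m).
\]
Then $F$ is bounded and analytic, and $F(\theta)=T$. If $\Re z=1$, then $\|F(z)\|_1\le\Gamma^\theta$ by \eqref{eq:factor}. If $\Re z=0$, then $\|F(z)\|_0\lesssim\Gamma^\theta$ by H\"older's inequality, since $\frac{\theta\delta}{1-\theta}+\frac1{p_0^*}=\frac1q$. Thus $\|T\|_{[\theta]}\lesssim\Gamma^\theta$.
\end{proof}

Theorem \ref{thm:main} shows that $(D_N)$ is also unbounded when $p_\theta>m^*$, but we have not determined its order there.

\begin{question}
What is the order of $D_N$ when $p_\theta>m^*$? Is a logarithmic factor needed in Theorem \ref{thm:growth} when $\nu\ge2$?
\end{question}

\section{Multiple $(r,1)$-summing forms, $\ell_1$-spaces and cotype}\label{sec:summing}

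\subsection{The critical exponent}
Scalars are again real or complex. Given $m\ge1$ and an infinite-dimensional Banach space $Z$, we study the equality
\begin{equation}\label{eq:coin}
\mathcal L(^{m+1}\ell_1,\dots,\ell_1,Z;\KK)=\Pi^{mult}_{r,1}(^{m+1}\ell_1,\dots,\ell_1,Z;\KK).
\end{equation}
Its validity does not depend on $m$: it passes from $m=1$ to every $m$ by \cite[Theorem 3.1]{BPR}, and the converse is obvious. When it holds, the summing norm is at most a constant times the operator norm, by the closed graph theorem.

\begin{theorem}\label{thm:critical}
Equality \eqref{eq:coin} holds for $r>r(q_Z)$ and fails for $r<r(q_Z)$. It holds for $r=1$ if and only if every operator from $c_0$ to $Z$ is $2$-summing.
\end{theorem}

We use Kwapie\'n's theorem \cite{Kwa}, in the multilinear form due to Botelho and Pellegrino \cite[Corollary 4.3]{BP}:
\begin{enumerate}
\item[(K)] If $1<s\le2$ and $\frac1t=\frac32-\frac1s$, every bounded multilinear map $W:\ell_1\times\cdots\times\ell_1\to\ell_s$ is multiple $(t,1)$-summing, with constant $\lesssim\|W\|$.
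\end{enumerate}

\begin{lemma}\label{lem:qsum}
Suppose that $q=\infty$, or that $2\le q<\infty$ and every operator from $c_0$ to $Z$ is $q$-summing. Then \eqref{eq:coin} holds for $r=r(q)$.
\end{lemma}

\begin{proof}
Let $\|T\|\le1$, and let $z_1,\dots,z_n\in Z$ be nonzero, with $\omega_1(z)\le1$. Pietsch's domination theorem, applied to the operator $\ell_\infty^n\to Z$, $e_j\mapsto z_j$, gives $\lambda_j>0$ with $\|\lambda\|_q\le1$ and $\|\sum_ja_jz_j\|\lesssim\|\lambda a\|_q$ for all $a\in\KK^n$. For $q=\infty$ take $\lambda_j=1$. By duality, the $m$-linear map
\[
W(x_1,\dots,x_m)=\big(\lambda_j^{-1}T(x_1,\dots,x_m,z_j)\big)_{j\le n}
\]
has norm $\lesssim1$ as a map into $\ell_{q^*}$.

Put $\frac1s=\frac34-\frac1{2q}$. Then $q^*\le s\le2$ and
\[
\frac32-\frac1s=\frac1{r(q)}=\frac1q+\frac1s.
\]
By (K), $W$ is multiple $(r(q),1)$-summing as a map into $\ell_s$. We conclude by H\"older's inequality $\|\lambda y\|_{r(q)}\le\|y\|_s$.
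\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
The failure for $r<r(q_Z)$ is \cite[Theorem 4.3]{BPR}. If $q_Z<q<\infty$, every operator from $c_0$ to $Z$ is $q$-summing, by a theorem of Maurey \cite[Theorem 11.14]{DJT}. So Lemma \ref{lem:qsum} gives \eqref{eq:coin} for all $r>r(q_Z)$; when $q_Z=\infty$, use it with $q=\infty$. With $q=2$ it gives the sufficiency in the last assertion.

Conversely, suppose that \eqref{eq:coin} holds with $r=m=1$. Let $v:\ell_\infty^n\to Z$ have norm at most $1$, and put $z_j=ve_j$. Let $y_1,\dots,y_L\in\ell_\infty^n$ satisfy $\sum_l|y_l(j)|^2\le1$ for all $j$. We must bound $S=(\sum_l\|vy_l\|^2)^{1/2}$.

Choose $b$ in the unit ball of $\ell_2^L$ and $z_l^*$ in the unit ball of $Z^*$ such that $S=\sum_lb_lz_l^*(vy_l)$. The form $T(x,z)=\sum_lx(l)z_l^*(z)$ has norm at most $1$ on $\ell_1\times Z$. The vectors $x_\veps=2^{-L}(\veps_lb_l)_l$, $\veps\in\{-1,1\}^L$, satisfy $\omega_1((x_\veps)_\veps)\le1$ in $\ell_1$. By the Cauchy--Schwarz and Khintchine inequalities,
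\[
S\le\sum_j\Big(\sum_l|b_lz_l^*(z_j)|^2\Big)^{1/2}\lesssim\sum_j\sum_\veps|T(x_\veps,z_j)|\lesssim1.
\]
The bound is independent of $n$, so every operator from $c_0$ to $Z$ is $2$-summing.
\end{proof}

\subsection{The endpoint}
Lemma \ref{lem:qsum} does not reach the endpoint for $Z=\ell_q$, $2<q<\infty$, because not every operator from $c_0$ to $\ell_q$ is $q$-summing. The second part of the next theorem shows that no argument based on cotype alone can reach it.

\begin{theorem}\label{thm:endpoint}
Let $2<q<\infty$ and $r=r(q)$.
\begin{enumerate}
\item Equality \eqref{eq:coin} holds for $Z=\ell_q$.
\item Equality \eqref{eq:coin} fails for $Z=L_{q,1}[0,1]$, although this space has cotype $q$.
\end{enumerate}
\end{theorem}

Part (1) shows that the forms asked for in \cite[Remark 4.4]{BPR} do not exist. For its proof we need a lemma on matrices, in which norms are taken entrywise. Put $\eta=\frac12-\frac1q$, so that $\frac1r=1-\frac\eta2$.

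\begin{lemma}\label{lem:matrix}
Let $X,Y>0$, and let $B$ be a matrix with at most $n$ rows such that $\|B\|_1\le X$. Suppose that, for every real $M>0$, the submatrix $B_{\ge M}$ formed by the columns $j\ge M$ satisfies $\|B_{\ge M}\|_2\le YM^{-1/q}$. Then $\|B\|_r^2\lesssim n^{1/q}XY$.
\end{lemma}

\begin{proof}
By H\"older's inequality, the columns $2^h\le j<2^{h+1}$ have $\ell_r$-norm at most
\[
(n2^h)^{\frac1r-\frac12}\,Y2^{-h/q}=n^{\frac{1-\eta}2}\,Y2^{h\eta/2}.
\]
Summing over $2^h<M$, and using $\|B_{\ge M}\|_r\le\|B\|_1^{1-\eta}\|B_{\ge M}\|_2^\eta$, we get
\[
\|B\|_r\lesssim n^{\frac{1-\eta}2}\,YM^{\eta/2}+X^{1-\eta}Y^\eta M^{-\eta/q}.
\]
For $M^\eta=X/(Y\sqrt n)$, both terms equal $(n^{1/q}XY)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endpoint}]
We may assume $m=1$. Put $\sigma=q^*<2$.

(1) Let $\Omega$ be a finite set and let $T$ be a form of norm at most $1$ on $\ell_1(\Omega)\times\ell_q$. Write $T(e_\omega,z)=\langle\zeta(\omega),z\rangle$, where $\|\zeta(\omega)\|_\sigma\le1$. Let $(x_i)$ and $(z_j)$ be finite sequences with $\omega_1(x),\omega_1(z)\le1$, extended by zeros. We must show that $\|(T(x_i,z_j))_{i,j}\|_r\lesssim1$.

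\emph{The sequence $(x_i)$.} Apply the factorization form of Grothendieck's theorem to the bilinear form $(a,f)\mapsto\sum_ia_i\langle x_i,f\rangle$, which has norm at most $1$ for the supremum norms. It gives a probability $\mu$ on $\Omega$, numbers $d_i\ge0$ with $\|d\|_2\le K_G$, and functions $h_i$ such that, for all $f$,
\begin{equation}\label{eq:GT}
\langle x_i,f\rangle=d_i\int h_if\,d\mu,\qquad\sum_i\Big|\int h_if\,d\mu\Big|^2\le\|f\|^2_{L_2(\mu)}.
\end{equation}
In particular $\|h_i\|_{L_2(\mu)}\le1$. We order the indices so that $(d_i)$ is nonincreasing. For $k\ge0$ put $I_k=[2^k,2^{k+1})$ and $c_k=2^{k/2}d_{2^k}$. Then $\|c\|_2\lesssim1$.

\emph{The sequence $(z_j)$.} Since $\ell_q$ has cotype $q$, the operator $v:a\mapsto\sum_ja_jz_j$ has $(q,1)$-summing norm $\lesssim1$. By Pisier's factorization theorem \cite{Pi}, there is a probability $\lambda$ on the indices $j$ with $\|va\|\lesssim\|a\|_{L_1(\lambda)}^{1/q}\|a\|_\infty^{1-1/q}$. Order the indices so that $\lambda_j\le1/j$. For $\|\phi\|_\sigma\le1$ and a finite set $A$ of indices $j\ge M$, we get
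\[
\sum_{j\in A}|\langle\phi,z_j\rangle|\lesssim(|A|/M)^{1/q}.
\]
So the $n$-th largest of the numbers $|\langle\phi,z_j\rangle|$, $j\ge M$, is $\lesssim M^{-1/q}n^{-1/\sigma}$. Since $\sigma<2$,
\begin{equation}\label{eq:tail}
\Big(\sum_{j\ge M}|\langle\phi,z_j\rangle|^2\Big)^{1/2}\lesssim M^{-1/q}\|\phi\|_\sigma\qquad(M>0,\ \phi\in\ell_\sigma).
\end{equation}

\emph{Slicing the form.} Let $\zeta^{(l)}$, $l\ge0$, be the coordinatewise $\sigma$-slices of $\zeta$ on $(\Omega,\mu)$, and put
\[
b_l=\|\zeta^{(l)}\|_{L_2(\mu;\ell_\sigma)},\qquad\phi_{i,l}=\int h_i\,\zeta^{(l)}\,d\mu\in\ell_\sigma.
\]
Then $T(x_i,z_j)=d_i\sum_l\langle\phi_{i,l},z_j\rangle$. Since $\sum_l\|\zeta^{(l)}(\omega)\|_\sigma^\sigma\le1$ for each $\omega$, and $\sigma<2$, we have $\|b\|_2\le1$. We claim that
\begin{equation}\label{eq:phi}
\Big(\sum_i\|\phi_{i,l}\|_\sigma^q\Big)^{1/q}\lesssim b_l,\qquad
\Big(\sum_i\|\phi_{i,l}\|_\sigma^2\Big)^{1/2}\lesssim2^{l\eta},\qquad
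\|\phi_{i,l}\|_\sigma\lesssim2^{-l/q}.
\end{equation}
Indeed, by \eqref{eq:GT}, the map $f\mapsto(\int h_if\,d\mu)_i$ is a contraction from $L_2(\ell_1)$ to $\ell_\infty(\ell_1)$ and from $L_2(\ell_2)$ to $\ell_2(\ell_2)$. Interpolation with parameter $2/q$ gives the first estimate. Denote the coordinates of $\zeta$ by $\zeta_n$. Minkowski's inequality and \eqref{eq:GT} bound the second quantity by $(\sum_n\|\zeta_n^{(l)}\|_{L_2}^\sigma)^{1/\sigma}$, and \eqref{eq:slice} applies because $\frac1\sigma-\frac12=\eta$. For the third estimate, H\"older's inequality and \eqref{eq:slice} give
\[
\sum_n\Big|\int h_i\zeta_n^{(l)}d\mu\Big|^\sigma\le2^{(1-l)(\sigma-1)}\int|h_i|^\sigma\sum_n|\zeta_n|^\sigma d\mu\le2^{(1-l)(\sigma-1)}.
\]

\emph{Summation.} Let $B^{k,l}$ be the matrix $(\langle\phi_{i,l},z_j\rangle)_{i\in I_k,\,j\ge1}$, and put $\epsilon=\min(\eta,1/q)$. By \eqref{eq:phi} and H\"older's inequality,
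\[
\|B^{k,l}\|_1\le\sum_{i\in I_k}\|\phi_{i,l}\|_\sigma\lesssim2^{k(1-1/q)}\min\big(b_l,2^{-\epsilon|k-l|}\big).
\]
By \eqref{eq:GT} and \eqref{eq:tail}, $\|B^{k,l}_{\ge M}\|_2\lesssim b_lM^{-1/q}$. Lemma \ref{lem:matrix} and the inequality $\min(b,t)\le b^{2/q}t^{2\eta}$ now yield
\[
\|B^{k,l}\|_r\lesssim2^{k/2}\,b_l^{1-\eta}\,2^{-\epsilon\eta|k-l|}.
\]
Hence the rows $i\in I_k$ of $(T(x_i,z_j))$ have $\ell_r$-norm $\lesssim c_kb_k'$, where
\[
b_k'=\sum_l2^{-\epsilon\eta|k-l|}b_l^{1-\eta}.
\]
By Young's inequality, $\|b'\|_{2/(1-\eta)}\lesssim1$. Since $\frac12+\frac{1-\eta}2=\frac1r$, H\"older's inequality gives $\|cb'\|_r\lesssim1$. This proves (1).

(2) We use the norm $\|z\|=\int_0^\infty|\{|z|>t\}|^{1/q}dt$. By Minkowski's inequality, the lattice $Z$ satisfies a lower $q$-estimate. As $q>2$, it has cotype $q$ (see \cite[Section 1.f]{LT} or \cite{Cr}).

Fix $K$, and partition $[0,1]$ into sets $A_{k,j}$, $1\le k\le K$, $1\le j\le2^k$, of measure $\mu_k=(K2^k)^{-1}$. Their indicators $z_{k,j}$ satisfy $\omega_1(z)\le1$. For $\omega\in\Omega=\prod_{k\le K}\{1,\dots,2^k\}$, let
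\[
g_\omega=\sum_k\mu_k^{-1/\sigma}\mathbf 1_{A_{k,\omega_k}}.
\]
Since $(\mu_k)$ is geometric, every measurable set $A$ satisfies
\[
\int_Ag_\omega\le\sum_k\min\big(|A|\mu_k^{-1/\sigma},\mu_k^{1/q}\big)\lesssim|A|^{1/q}.
\]
So $T(x,z)=\sum_\omega x(\omega)\int g_\omega z$ has norm $\lesssim1$ on $\ell_1(\Omega)\times Z$.

Let $w_{k,i}$, $1\le i<2^k$, be the nonconstant Walsh functions on $\{1,\dots,2^k\}$. The functions $\omega\mapsto w_{k,i}(\omega_k)$ are orthonormal for the uniform probability on $\Omega$. By the Cauchy--Schwarz and Bessel inequalities, the vectors
\[
x_{k,i}(\omega)=|\Omega|^{-1}\mu_k^{1/2}\,w_{k,i}(\omega_k)
\]
satisfy $\omega_1(x)\le1$. Moreover $|T(x_{k,i},z_{k,j})|=2^{-k}\mu_k^{1/2+1/q}$. Since $r(\frac12+\frac1q)=2-r$,
\[
\sum_{k,i,j}|T(x_{k,i},z_{k,j})|^r=\sum_{k=1}^K(2^k-1)2^k\,2^{-kr}(K2^k)^{r-2}\ge\tfrac12K^{r-1}.
\]
This tends to infinity with $K$, because $r>1$.
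\end{proof}

\begin{question}
Let $2<q<\infty$. Which spaces $Z$ of cotype $q$ satisfy \eqref{eq:coin} with $r=r(q)$?
\end{question}

\subsection{Products of $\ell_p$-spaces}
We can now solve the problem stated after Theorem 3.2 in \cite{BPR}. The case $\ell_1\times\ell_2\times\cdots\times\ell_2$ is \cite[Proposition 3.3]{BPR}.

\begin{theorem}
Let $m\ge2$ and $p_1,\dots,p_m\in[1,\infty]$. Let $k$ be the number of indices $j$ with $p_j>1$, and put $q=\max(2,p_1,\dots,p_m)$. Every bounded $m$-linear form on $\ell_{p_1}\times\cdots\times\ell_{p_m}$ is multiple $(r,1)$-summing if and only if
\[
r\ge\begin{cases}
r(q)&\text{if }k\le1,\\[2pt]
\dfrac{2k}{k+1}&\text{if }k\ge2.
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $k\le1$. Necessity is contained in Theorem \ref{thm:critical}. Sufficiency is \cite[Theorem 3.2]{BPR} for $q=2$, Theorem \ref{thm:endpoint} for $2<q<\infty$, and Lemma \ref{lem:qsum} for $q=\infty$.

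Let $k\ge2$ and $s=\frac{2k}{k+1}\in[\frac43,2)$. The Bohnenblust--Hille inequality \cite{BH} says that every bounded $k$-linear form on a product of Banach spaces is multiple $(s,1)$-summing. This proves sufficiency if $k=m$. If $k<m$, let $\|T\|\le1$ and insert sequences of weak norm at most $1$ in the $k$ variables with $p_j>1$. By the same inequality, we obtain a multilinear map $W:\ell_1\times\cdots\times\ell_1\to\ell_s(\mathbb N^k)$ of norm $\lesssim1$. Since $\frac32-\frac1s\ge\frac1s$, (K) shows that $W$ is multiple $(s,1)$-summing with constant $\lesssim1$. Hence so is $T$.

Necessity follows from the usual argument with complemented Euclidean subspaces; compare \cite{BMP}. For $1<p\le\infty$ and every $n$, there are an operator $Q:\ell_p\to\ell_2^n$ and vectors $z_1,\dots,z_n\in\ell_p$ such that
\[
Qz_i=e_i\quad\text{and}\quad\|Q\|\,\omega_1(z)\lesssim\sqrt n.
\]
For $p<\infty$, take the Rademacher functions and the Rademacher projection in $L_p(\{-1,1\}^n)$. For $p=\infty$, take the unit vectors and the coordinate projection. The Kahane--Salem--Zygmund inequality (see \cite{ABPS}) provides a $k$-linear form on $\ell_2^n$ with coefficients $\pm1$ and norm $\lesssim\sqrt n$. Compose it with the maps $Q$, and multiply by the first coordinate of each $\ell_1$ variable. Coincidence with exponent $r$ then forces $n^{k/r}\lesssim n^{(k+1)/2}$ for all $n$, that is, $r\ge s$.
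\end{proof}

\end{document}
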